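\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}
\title{Rigorous limits on the dissociation of fully-heavy tetraquarks in a hot medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dissociation of $cc\bar c\bar c$ and $bb\bar b\bar b$ with the four-body Schr\"odinger equation, keeping full color and spin mixing and using no truncated basis. For any attractive screened potential, we prove that the energy needed to separate the four constituents is at most $3.3$ times the binding energy of a quarkonium whose quarks are $10\%$ heavier. The temperature at which a four-body level loses its binding therefore lies between the ground-state quarkonium dissociation temperatures for quark masses $m$ and $1.1m$. This holds for every radial excitation. For the cluster $QQ\bar Q$ the result is exact: it is never bound when the quarkonium is not. For the free-energy potential used in earlier work, the $2^{++}$ levels melt strictly before the $0^{++}$ and $1^{+-}$ levels. A state that outlives the quarkonium, if there is one, is bound by less than $35$ MeV for charm and $41$ MeV for bottom.
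\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

Systems of two heavy quarks and two heavy antiquarks have been studied in potential models for more than forty years~\cite{ART}, and with renewed interest since the discovery of $X(6900)$~\cite{LHCb}. Modern four-body calculations in vacuum find resonances, but no equal-mass state below the two-quarkonium threshold~\cite{Wu,Assi}. In the quark-gluon plasma the color force is screened~\cite{MS}. The temperature up to which four heavy quarks stay bound is then a basic input for models of their production in nuclear collisions.

Zhao, Shi and Zhuang~\cite{ZSZ} addressed this question by solving the four-body equation with a screened potential and seven hyperspherical harmonics. They defined the dissociation temperature $T_d$ by the vanishing of the binding energy, which is accompanied by a diverging size. For the $1S$, $2S$ and $3S$ levels they found $T_d/T_c=1.08,\ 1.02,\ 1.0$ for charm and $2.40,\ 1.85,\ 1.30$ for bottom, with almost no dependence on $J^{PC}$. Later studies use a two-body diquark-antidiquark approximation~\cite{Silva,Fath} or thermal sum rules~\cite{Aydin}. None of them bounds the exact four-body result from above. A truncated basis can only underestimate binding, and the diquark approximation has no controlled error.

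An upper limit on $T_d$ is not obvious, because short-range forces can bind three or four particles without binding two. For such Borromean binding of $N$ bosons, Richard and Fleck~\cite{RF} showed that the coupling must be at least $2/N$ of the two-body critical value. For four particles this leaves a factor of $2$ open. Their tool is the Hall--Post decomposition of the Hamiltonian into two-body Hamiltonians~\cite{HP}. This method has been optimized by shifting the pair momenta~\cite{BMRW} and extended to tetraquarks with color mixing~\cite{RVV}.

Here we build on the idea of shifted momenta, but we average the \emph{inverse} kinetic energies of several shifts. The resulting bounds are not quadratic in the momenta, and they reduce the open factor for $QQ\bar Q\bar Q$ to $11/10$. Our main result is
\begin{equation}
T_{Q\bar Q}(m)\le T_d^{(n)}\le T_{Q\bar Q}(1.1\,m),\qquad n=1,2,\dots
\label{main}
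\end{equation}
Here $n$ labels the four-body levels, and $T_{Q\bar Q}(m)$ is the dissociation temperature of the lowest quarkonium with quark mass $m$, at fixed potential. This quarkonium is the pseudoscalar for $0^{++}$ and $1^{+-}$, and the vector for $2^{++}$. To our knowledge, \eqref{main} is the first two-sided result for these temperatures.

We set up the model and the two-body inequalities in Sec.~\ref{s2}. The four- and three-body bounds are derived in Sec.~\ref{s3} and applied to the hot medium in Sec.~\ref{s4}. Section~\ref{s5} is a summary. Appendix~\ref{a1} proves a matrix inequality, and Appendix~\ref{a2} contains the two-body estimates.

\section{Theoretical framework}
\label{s2}

We label the quarks by $1,2$ and the antiquarks by $3,4$. In the rest frame the Hamiltonian is
\begin{equation}
H=K+V,\quad K=\sum_i\frac{{\bf k}_i^2}{2m},\quad
V=-\sum_{i<j}g_{ij}\,w_{s_{ij}}(r_{ij}),
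\label{H}
\end{equation}
where $g_{ij}=-\frac{3}{16}\lambda_i\cdot\lambda_j$ and $s_{ij}=0,1$ is the spin of the pair. Thus $-w_s$ is the color-singlet $Q\bar Q$ potential with spin $s$. Its value at infinity has been subtracted. Since $\sum g_{ij}=2$ in a color singlet, this only places the zero of energy at four separated constituents. We assume
\begin{equation}
0\le w_1(r)\le w_0(r)\le Ce^{-\nu r}/r
\label{ass}
\end{equation}
for some $C,\nu>0$. The shape and the temperature dependence are otherwise arbitrary.

The total quark spin $S$ is conserved. For $S=2$ every pair has spin one. We therefore set
\begin{equation}
w=w_0\quad(S=0,1),\qquad w=w_1\quad(S=2),
\end{equation}
and write $B(M)\ge0$ for the ground-state binding energy of ${\bf p}^2/M-w$. It is zero when there is no bound state.

The color-singlet space is spanned by $|c\rangle=|(QQ)_{\bar3}(\bar Q\bar Q)_3\rangle$ and $|6\rangle=|(QQ)_6(\bar Q\bar Q)_{\bar6}\rangle$. The states with singlet pairs $(13)(24)$ and $(14)(23)$ are
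\begin{equation}
|a\rangle,\ |b\rangle=\pm\sqrt{1/3}\,|c\rangle+\sqrt{2/3}\,|6\rangle .
\label{ab}
\end{equation}
Let $P_a,P_b,P_c$ project on $|a\rangle,|b\rangle,|c\rangle$. The eigenvalues of $g_{ij}$ are $1,-1/8$ for a $Q\bar Q$ pair and $1/2,-1/4$ for a like pair. Dropping the repulsive ones gives, with $w_{ij}=w(r_{ij})$,
\begin{eqnarray}
-V&\le&P_a(w_{13}+w_{24})+P_b(w_{14}+w_{23})\nonumber\\
&&+\tfrac12P_c(w_{12}+w_{34}).
\label{drop}
\end{eqnarray}
All operator inequalities are meant for expectation values. We prove lower bounds on $H$ without imposing the Pauli principle, so they also hold with it.

We next bound $w$ by positive functions $h({\bf p})$ of the pair momentum. An operator and its adjoint have the same norm, so
\begin{equation}
w\le h({\bf p})\quad\Longleftrightarrow\quad \sqrt w\,h({\bf p})^{-1}\sqrt w\le1 .
\label{BS}
\end{equation}
This is the Birman--Schwinger principle~\cite{RS}. Domain questions are avoided by first cutting $w$ off to a bounded function of compact support, and then using monotone convergence. We draw two consequences.

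First, $w\le{\bf p}^2/M+B(M)$ by the definition of $B$. Since $w$ commutes with $e^{i{\bf q}\cdot{\bf r}}$, we may replace ${\bf p}$ by ${\bf p}-{\bf q}$. The right side of \eqref{BS} is linear in $1/h$. Hence, for any vectors ${\bf q}_j$ and weights $\theta_j\ge0$ with $\sum\theta_j=1$,
\begin{equation}
w\le\Big[\sum_j\frac{\theta_j}{({\bf p}-{\bf q}_j)^2/M+B(M)}\Big]^{-1}.
\label{I1}
\end{equation}

Second, if $B(m)=0$, then for every $\kappa>0$
\begin{equation}
w\le\frac{{\bf p}^2+\kappa^2}{m}\Big[1+\sum_j\frac{\theta_j\kappa^2}{({\bf p}-{\bf q}_j)^2}\Big]^{-1}.
\label{I2}
\end{equation}
To see this, call the right side $h$ and put $Y_\kappa=e^{-\kappa r}/4\pi r$. In coordinate space $1/(mh)$ is the convolution with
\[
Y_\kappa+\kappa^2\sum_j\theta_j\,Y_\kappa*(e^{i{\bf q}_j\cdot{\bf r}}Y_0).
\]
The modulus of this kernel is at most $Y_\kappa+\kappa^2Y_\kappa*Y_0=Y_0$. Therefore $\|\sqrt w\,h^{-1}\sqrt w\|\le m\|\sqrt w\,{\bf p}^{-2}\sqrt w\|\le1$, which proves \eqref{I2}.

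In a many-body system, $w_{ij}$ conserves the momenta of all particles other than $i$ and $j$. We can apply \eqref{I1} and \eqref{I2} at each fixed value of these momenta, so ${\bf q}_j$ and $\kappa$ may depend on them.

\section{Binding of four and three heavy quarks}
\label{s3}

We first show that in every color-singlet state
\begin{equation}
H\ge-3.3\,B(1.1\,m).
\label{four}
\end{equation}
Take $M=11m/10$ and $B=B(M)$. Introduce the Jacobi momenta
\begin{eqnarray}
{\bm\xi}&=&({\bf k}_1-{\bf k}_2+{\bf k}_3-{\bf k}_4)/2,\nonumber\\
{\bm\eta}&=&({\bf k}_1-{\bf k}_2-{\bf k}_3+{\bf k}_4)/2,\nonumber\\
{\bm\zeta}&=&({\bf k}_1+{\bf k}_2-{\bf k}_3-{\bf k}_4)/2,
\end{eqnarray}
and the energies
\begin{equation}
x=\frac{{\bm\xi}^2}{2M}+B,\quad y=\frac{{\bm\eta}^2}{2M}+B,\quad z=\frac{{\bm\zeta}^2}{2M}+B .
\end{equation}
They satisfy
\begin{equation}
\tfrac{11}{10}(x+y+z)=K+3.3B .
\label{sum}
\end{equation}
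The pair momenta ${\bf p}_{ij}=({\bf k}_i-{\bf k}_j)/2$ are $({\bm\zeta}\pm{\bm\eta})/2$ for $13$ and $24$, $({\bm\zeta}\pm{\bm\xi})/2$ for $14$ and $23$, and $({\bm\xi}\pm{\bm\eta})/2$ for $12$ and $34$.

Apply \eqref{I1} to $w_{13}$ with ${\bf q}_j=t_j{\bf p}_{24}$, and to $w_{24}$ with ${\bf q}_j=t_j{\bf p}_{13}$, using the same weights. Corresponding denominators add up to
\begin{eqnarray}
&&\frac{({\bf p}_{13}-t{\bf p}_{24})^2+({\bf p}_{24}-t{\bf p}_{13})^2}{M}+2B\nonumber\\
&&\qquad=(1-t)^2z+(1+t)^2y-2t^2B .
\end{eqnarray}
A weighted harmonic mean is concave and homogeneous, so the sum of two such means is at most the mean of the sums. It is also increasing, so the term $-2t^2B$ can be dropped. We obtain
\begin{equation}
w_{13}+w_{24}\le\Big[\sum_j\frac{\theta_j}{(1-t_j)^2z+(1+t_j)^2y}\Big]^{-1}.
\label{chan}
\end{equation}
The same holds for $w_{14}+w_{23}$ with $y\to x$, and for $w_{12}+w_{34}$ with $z\to x$.

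For the $Q\bar Q$ pairs we choose $t=0$ with weight $9/10$ and $t=1/2$ with weight $1/10$. This gives
\begin{eqnarray}
w_{13}+w_{24}&\le&h_a=\frac{10(z+y)(z+9y)}{13z+85y},\nonumber\\
w_{14}+w_{23}&\le&h_b=\frac{10(z+x)(z+9x)}{13z+85x}.
\label{hab}
\end{eqnarray}
For the like pairs we choose $t=\pm2/3$ with equal weights:
\begin{eqnarray}
\tfrac12(w_{12}+w_{34})&\le&\frac{25(x+y)}{234}+\frac{32\,xy}{13(x+y)}\nonumber\\
&\le&h_c=\frac{x+y}{9}+\frac{5\,xy}{2(x+y)} .
\label{hc}
\end{eqnarray}

The right side of \eqref{drop} is now bounded by a $2\times2$ color matrix that depends only on the momenta. In Appendix~\ref{a1} we prove that for all $x,y,z>0$
\begin{equation}
h_aP_a+h_bP_b+h_cP_c\le\tfrac{11}{10}(x+y+z).
\label{mat}
\end{equation}
With \eqref{sum} this gives $-V\le K+3.3B$, which is \eqref{four}.

The gain comes from the shifted terms. With $t=0$ alone, the matrix at $x=y=0$ is $z(P_a+P_b)$, whose largest eigenvalue is $4z/3$. The small admixture of $t=1/2$ lowers $h_a$ by $23\%$ there, and raises it by less than $6\%$ anywhere.

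For three particles no increase of the mass is needed. Let $H_3$ be the Hamiltonian \eqref{H} of particles $1,2,3$ in their rest frame, with any total color. We take $w=w_0$ in general, and $w=w_1$ if the total spin is $3/2$. We show that
\begin{equation}
B(m)=0\quad\Longrightarrow\quad H_3\ge0 .
\label{three}
\end{equation}
In the representations $\bar6$ and $15$ no pair is a singlet. The only possible attraction is then at most $w_{12}/2\le K$. The two color triplets recouple as in \eqref{ab}, so in that case
\[
-V\le P_aw_{13}+P_bw_{23}+\tfrac12P_cw_{12}.
\]

For a pair $ij$ with spectator $l$ one has $mK={\bf p}_{ij}^2+\frac34{\bf k}_l^2$. The fractions $e_l=3{\bf k}_l^2/(4mK)$ obey $e_l\le1$ and $e_1+e_2+e_3=3/2$. Apply \eqref{I2} to $w_{13}$ with $\kappa^2=\frac34{\bf k}_2^2$. Give the weight $4/9$ to ${\bf q}={\bf k}_2/2$, for which ${\bf p}_{13}-{\bf q}={\bf k}_1$, and the weight $5/9$ to ${\bf q}=0$. Then
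\begin{equation}
w_{13}\le\frac{K}{1+\delta_a},\qquad \delta_a=\frac{e_2}{3e_1}+\frac{5e_2}{9(1-e_2)} .
\end{equation}
Exchanging $1$ and $2$ gives $w_{23}\le K/(1+\delta_b)$. For $w_{12}$ we use \eqref{I1} with $M=m$, ${\bf q}=\pm{\bf k}_3/2$ and equal weights:
\begin{equation}
\tfrac12w_{12}\le\frac{K}{1+\delta_c},\qquad \delta_c=\frac{3}{4e_1}+\frac{3}{4e_2}-1 .
\end{equation}

It remains to show that $\sum_iP_i/(1+\delta_i)\le1$. This holds if and only if the Gram matrix of $|a\rangle,|b\rangle,|c\rangle$ is at most ${\rm diag}(1+\delta_i)$, that is,
\begin{equation}
\begin{pmatrix}\delta_a&-1/3&-1/\sqrt3\\-1/3&\delta_b&1/\sqrt3\\-1/\sqrt3&1/\sqrt3&\delta_c\end{pmatrix}\ge0 .
\end{equation}
From $e_1+e_2\le3/2$ we have $\delta_c\ge1$, so $d=1/(3\delta_c)$ lies in $(0,1/3]$. Eliminating the third row and column leaves the conditions $\delta_a,\delta_b\ge d$ and
\begin{equation}
(\delta_a-d)(\delta_b-d)\ge(1/3-d)^2 .
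\label{schur}
\end{equation}
Since $e_1\le1$,
\[
d\le\frac{4e_2}{9-3e_2}\le\frac{5e_2}{9(1-e_2)} .
\]
Thus $\delta_a-d\ge e_2/(3e_1)$, and likewise $\delta_b-d\ge e_1/(3e_2)$. The left side of \eqref{schur} is at least $1/9$, and \eqref{three} follows.

\section{Tetraquarks in a hot medium}
\label{s4}

As in Ref.~\cite{ZSZ}, we consider zero total orbital angular momentum and $J^{PC}=0^{++},1^{+-},2^{++}$, so that $S=J$. In each sector let $E_1\le E_2\le\dots$ be the min-max levels of $H$~\cite{RS}, with the Pauli principle imposed. These are the values to which a variational calculation converges as its basis is completed. Each is either a discrete eigenvalue or the lower edge of the continuum. We define
\begin{eqnarray}
T_d^{(n)}&=&\sup\{T:\ E_n(T)<0\},\nonumber\\
T_{Q\bar Q}(M)&=&\sup\{T:\ B(M,T)>0\}.
\end{eqnarray}
The upper limit in \eqref{main} follows at once from \eqref{four}.

For the lower limit we show that $E_n\le-B(m)$ for every $n$. Take color-singlet pairs $(13)$ and $(24)$ with spins $(s,s')=(0,0)$, $(0,1)$ or $(1,1)$, coupled to $S=0$, $1$ or $2$. Let $B_s$ be the binding energy in the potential $-w_s$. Give each pair a radial wave function of compact support whose energy is below $-B_s+\epsilon$. This is possible also when $B_s=0$. For the motion of one pair relative to the other, take an $n$-dimensional space of radial functions supported beyond a distance $R$, with kinetic energy below $\epsilon$. The forces between the pairs vanish as $R\to\infty$.

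Antisymmetrization does not change the energy in this limit. Exchanging only the quarks, or only the antiquarks, gives a function with disjoint support. Exchanging both reproduces the state if $s=s'$. If $s\ne s'$ it gives an orthogonal spin state, which couples to the original one only through the forces between the pairs. The resulting states have $P=+$ and $C=(-1)^{s+s'}$, as required. Letting $\epsilon\to0$ gives
\begin{equation}
E_n\le-B_s-B_{s'}\le-B(m),
\end{equation}
and this completes the proof of \eqref{main}.

The argument also shows what the criterion $E_n\to0$ measures. Below $T_{Q\bar Q}(m)$, a negative level need not be a compact tetraquark, since it may describe a quarkonium far from the other pair. Above $T_{Q\bar Q}(m)$, no two- or three-body cluster is bound, by \eqref{three}. The continuum then starts at zero by the HVZ theorem~\cite{RS}, and a negative level would be a true Borromean tetraquark. Above $T_{Q\bar Q}(1.1m)$ there is no negative-energy state of any structure.

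A Borromean state in this window can only be weakly bound. Let $A=\sup_r rw(r)$. We show in Appendix~\ref{a2} that $B(m)=0$ implies $B(1.1m)\le0.011\,mA^2$. Hence
\begin{equation}
B(m)=0\quad\Longrightarrow\quad H\ge-0.0363\,mA^2 .
\label{cap}
\end{equation}

We now take the free-energy potential of Ref.~\cite{ZSZ}, with screening mass $\mu(T)$:
\begin{eqnarray}
w_0&=&\bar w+\beta e^{-\gamma r},\qquad w_1=\bar w-\tfrac13\beta e^{-\gamma r},\nonumber\\
\bar w&=&\frac{4\alpha}{3}\frac{e^{-\mu r}}{r}+\frac{4\sigma}{3\mu}G(\mu r),\nonumber\\
G(x)&=&\frac{\sqrt x\,K_{1/4}(x^2)}{2^{3/4}\,\Gamma(3/4)} .
\label{pot}
\end{eqnarray}
The parameters are $\alpha=0.308$, $\sigma=0.15$ GeV$^2$ and $\gamma=1.982$ GeV. The pair $(m,\beta)$ is $(1.29,\,1.545)$ GeV for charm and $(4.7,\,0.239)$ GeV for bottom. We state the results for the critical screening mass $\mu_d=\sup\{\mu:E_n<0\}$, so that they do not depend on a fit of $\mu(T)$.

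Suppose first that the spin-spin term is omitted. Rescaling $r$ by $\mu$ shows that two-body binding depends only on $m\alpha/\mu$ and $m\sigma/\mu^3$, and is favored by increasing either. Raising $\mu$ by $10\%$ therefore at least compensates for raising $m$ by $10\%$. For every level,
\begin{equation}
\mu_{Q\bar Q}\le\mu_d\le1.1\,\mu_{Q\bar Q}\qquad(\beta=0).
\end{equation}

With the spin-spin term included, the closed formulas of Appendix~\ref{a2} give Table~\ref{t1}. These intervals are wider than $10\%$ because the two-body problem is itself only estimated. An accurate two-body solution would narrow them without further four-body work.

\begin{table}[htb]
\caption{Limits $\mu_-\le\mu_d\le\mu_+$ in GeV, valid for all radial levels. The last two columns are the checks $\Lambda_->1$ and $\Lambda_+<10/11$ of Appendix~\ref{a2}.}
\label{t1}
\begin{tabular}{cc|cc|cc}
\hline\hline
 & $J^{PC}$ & $\mu_-$ & $\mu_+$ & $\Lambda_-(\mu_-)$ & $\Lambda_+(\mu_+)$\\
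\hline
$cc\bar c\bar c$ & $0^{++},1^{+-}$ & 0.64 & 0.77 & 1.007 & 0.9083\\
 & $2^{++}$ & 0.46 & 0.58 & 1.031 & 0.8895\\
\hline
$bb\bar b\bar b$ & $0^{++},1^{+-}$ & 1.50 & 1.74 & 1.005 & 0.9048\\
 & $2^{++}$ & 1.19 & 1.41 & 1.007 & 0.9026\\
\hline\hline
\end{tabular}
\end{table}

The table changes two conclusions of the truncated calculation. First, all radial levels of a sector lose their binding in the same narrow range of $\mu$. For a screening mass roughly proportional to $T$, the spread from $1.30\,T_c$ to $2.40\,T_c$ found for bottom cannot survive the completion of the basis. Second, $T_d$ does depend on $J^{PC}$. For each flavor the two intervals are disjoint, so the $2^{++}$ levels melt strictly first.

Finally, when the quarkonium is unbound we have $A\le0.86$ for charm and $A\le0.49$ for bottom. By \eqref{cap}, any remaining tetraquark is bound by less than $35$ MeV and $41$ MeV, respectively. Both values are below a quarter of $T_c\simeq165$ MeV.

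\section{Summary}
\label{s5}

We bounded the untruncated four-body Hamiltonian for three colors in terms of a single two-body energy. For every attractive screened potential, the dissociation temperatures of all radial $QQ\bar Q\bar Q$ levels lie between those of the lowest quarkonium with quark masses $m$ and $1.1m$. The cluster $QQ\bar Q$ has no Borromean window at all. For the free-energy potential, the tensor levels melt before the scalar and axial ones, and any binding that remains after the quarkonium melts is small compared with the temperature.

We have not proved that the factor $1.1$ can be replaced by $1$, so a shallow Borromean tetraquark inside the window is not excluded. The results concern real, pairwise, color-additive potentials. They do not give the positions or widths of resonances, which a truncated basis may approximate, and they do not address thermal widths or production yields.

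\appendix
\section{The color matrix}
\label{a1}

We prove \eqref{mat}. By homogeneity we may set $x+y+z=1$. From \eqref{ab}, the matrix has trace $h_a+h_b+h_c$ and determinant $\frac89h_ah_b+\frac23h_c(h_a+h_b)$. Its characteristic polynomial at $11/10$ is
\begin{eqnarray}
F&=&\tfrac{121}{100}-\tfrac{11}{10}h_c+\tfrac89h_ah_b\nonumber\\
&&-\left(\tfrac{11}{10}-\tfrac23h_c\right)(h_a+h_b).
\end{eqnarray}
As $z\to1$ the larger eigenvalue tends to $40/39<11/10$. By continuity, it is enough to show that $F>0$ for all $x,y,z>0$.

Put $u=x+y=1-z$ and $v=xy/u$, so that $0<v\le u/4$ and $h_c=u/9+5v/2$. With $D=(13z+85x)(13z+85y)$, Eq.~\eqref{hab} gives
\begin{eqnarray}
D&=&z(169+936u)+7225uv,\nonumber\\
D(h_a+h_b)&=&10z(26+163u-72u^2)\nonumber\\
&&+10u(1466-701u)v,\nonumber\\
Dh_ah_b&=&100(z+uv)\,[z(1+8u)+81uv].\quad
\end{eqnarray}
Collecting powers of $v$, we find
\begin{equation}
2700\,DF=zf_0+vf_1+v^2f_2,
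\label{poly}
\end{equation}
where
\begin{eqnarray}
f_0&=&19923-106958u+235520u^2-144000u^3,\nonumber\\
f_1&=&-84825+213900u-17750u^2-82000u^3,\nonumber\\
f_2&=&12324375u-12105000u^2 .\nonumber
\end{eqnarray}
Clearly $f_2\ge0$ on $[0,1]$. Next,
\begin{eqnarray}
f_0-4000&=&1440(1-u)(10u-3)^2\nonumber\\
&&+\,5120u^2-7598u+2963 .
\end{eqnarray}
The quadratic in the second line has negative discriminant, so $f_0>4000$.

The function $f_1$ is concave on $[0,1]$, with $f_1(1/2)=7437.5$ and $f_1(1)=29325$. It is thus positive for $u\ge1/2$, and there $F>0$. For $u\le1/2$, concavity gives $f_1\ge-84825(1-2u)$. Also $u(1-2u)\le0.18(1-u)$, because $2u^2-1.18u+0.18$ has negative discriminant. Therefore
\begin{equation}
vf_1\ge-\tfrac14\,84825\,u(1-2u)\ge-3818\,z ,
\end{equation}
and \eqref{poly} exceeds $182z>0$. This proves \eqref{mat}.

\section{Two-body estimates}
\label{a2}

We first derive the estimate used in \eqref{cap}. Let $B(m)=0$ and $M=1.1m$, and suppose that $B(M)=\kappa^2/M>0$. Write the reduced radial ground state as $e^{-\kappa r}f(r)$, with $f\ge0$, $f(0)=0$ and $f(\infty)=1$. The limit exists because $w$ decays exponentially. The radial equation is
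\begin{equation}
-f''+2\kappa f'=Mwf ,
\label{f}
\end{equation}
so that $f'(r)=M\int_r^\infty e^{-2\kappa(s-r)}wf\,ds\ge0$.

Put $I=\int_0^\infty f'^2dr$. Since $B(m)=0$, we have $m\int wf^2dr\le I$, as one sees by cutting $f$ off linearly at large $r$. Multiplying \eqref{f} by $f$ and by $2rf'$ and integrating gives
\begin{eqnarray}
I+\kappa&=&M\int wf^2dr\le1.1\,I,\nonumber\\
I+4\kappa\int rf'^2dr&=&M\int rw\,(f^2)'dr\le MA .
\end{eqnarray}
Hence $\kappa\le0.1MA$, and $B(M)\le0.011\,mA^2$.

For Table~\ref{t1} we define
\begin{equation}
\Lambda[w]=\sup_{f(0)=0}\frac{m\int wf^2dr}{\int f'^2dr}.
\end{equation}
This functional is increasing and subadditive in $w$. One has $B(m)>0$ if $\Lambda>1$, and $B(1.1m)=0$ if $\Lambda\le10/11$. The Mellin transforms of $K_{1/4}$ and $K_{1/4}^2$ give
\begin{eqnarray}
\int_0^\infty x^nG\,dx&=&2^{n/2-3}\,\frac{\Gamma(\frac{n+1}4)\Gamma(\frac{n+2}4)}{\Gamma(3/4)},\nonumber\\
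\tfrac32\int_0^\infty x^3G^2dx&=&(G_0/4)^2,
\end{eqnarray}
where $G_0=G(0)=\Gamma(1/4)/[2^{3/2}\Gamma(3/4)]=1.0460\dots$ The moments with $n=2$ and $3$ are $1/4$ and $G_0/4$.

To bound $\Lambda$ from above we use three known results. The operator ${\bf p}^2-ge^{-r}/r$ is nonnegative for $g\le1.6798$~\cite{Edwards}. The operator ${\bf p}^2-ge^{-r}$ is nonnegative for $g\le1.4457$~\cite{Brau}. For any radial $w\ge0$, $\Lambda[w]^2\le\frac32m^2\int r^3w^2dr$~\cite{GMGT}. Applying these to the three terms of \eqref{pot} gives
\begin{eqnarray}
\Lambda\le\Lambda_+&=&\frac{4m\alpha}{3\times1.6798\,\mu}+\frac{m\sigma G_0}{3\mu^3}+\Lambda_{ss},\nonumber\\
\Lambda_{ss}&=&\frac{m\beta}{1.4457\,\gamma^2}.
\end{eqnarray}
For $w_1$ the term $\Lambda_{ss}$ is omitted. Note that $\Lambda_+$ decreases with $\mu$.

To bound $\Lambda$ from below we take $f=1-e^{-\tau r}$. The function $(f/r)^2$ is convex, so the string term can be estimated by Jensen's inequality with the weight $x^2G(x)$. The result is
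\begin{eqnarray}
\Lambda\ge\Lambda_-&=&\frac{2m}{\tau}\bigg[\frac{4\alpha}{3}\ln\frac{(\mu+\tau)^2}{\mu(\mu+2\tau)}
+\frac{\sigma(1-e^{-\tau G_0/\mu})^2}{3\mu^2G_0^2}\nonumber\\
&&\qquad+\frac{2\beta_s\tau^2}{\gamma(\gamma+\tau)(\gamma+2\tau)}\bigg],
\end{eqnarray}
with $\beta_0=\beta$ and $\beta_1=-\beta/3$. The table uses $\tau=2\mu$ for charm and $\tau=3\mu/2$ for bottom.

We must also check the condition $w_1\ge0$ in \eqref{ass}. The Yukawa term alone ensures it for $\mu\le\gamma-\beta/(4e\alpha)$. This covers $\mu\le1.52$ GeV for charm and $\mu\le1.91$ GeV for bottom, which is beyond $\mu_+$ in both cases.

Binding does not reappear at larger $\mu$. A negative part of $w_1$ adds an attraction of at most $\beta e^{-\gamma r}/12$ to each pair. Since $\sum_{i<j}{\bf p}_{ij}^2/m=2K$, these terms sum to at most $\Lambda_{ss}K/6$. For the remaining potential, \eqref{four} with a rescaled mass gives $-V\le1.1\Lambda[w_0]K$. Thus
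\begin{equation}
H\ge\left(1-1.1\Lambda[w_0]-\Lambda_{ss}/6\right)K .
\end{equation}
In this range $\Lambda[w_0]<0.84$ and $\Lambda_{ss}<0.36$ for both flavors, so $H\ge0$.

It remains to estimate $A$. The derivative $G'$ is proportional to $-x^{3/2}K_{3/4}(x^2)$, which is negative and increasing. Hence $G$ is decreasing and convex, and $xG(x)\le\frac12\int_0^{2x}G<0.33$. It follows that
\begin{equation}
A\le\frac{4\alpha}{3}+\frac{\beta}{e\gamma}+\frac{0.44\,\sigma}{\mu^2},
\end{equation}
where the middle term is absent for $w_1$. Since $w$ decreases with $\mu$, the quarkonium can be unbound only for $\mu>\mu_-$. This gives $A\le0.86$ for charm and $A\le0.49$ for bottom.

\end{document}
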